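\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\Hilb}{\mathcal{H}}
\newcommand{\Set}{\mathcal{S}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
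\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\title{Moment problems without bounded polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $n\ge 2$ we construct a basic closed semialgebraic subset of $\RR^n$, equal to the closure of its interior, on which every bounded polynomial is constant and whose moment problem is nevertheless solvable. Solvable means that every linear functional that is positive on the associated finitely generated preordering is given by a measure on the set. This measure is even unique. So Schm\"udgen's fibre theorem does not account for all solvable moment problems in dimension at least two. The proof passes to the bounded elements of a localization. The denominators are then removed by means of two bounded transcendental functions, which are built from the Weierstrass $\sigma$-function and act on the Hilbert space of every positive functional. The applications concern sets with interior points, real algebraic surfaces, and degree bounds for sums of squares.
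\end{abstract}

\section{Introduction}

Finitely many real polynomials $g_1,\dots,g_r$ in $n$ variables define a closed set $S\subseteq\RR^n$, on which all of them are non-negative, and they generate a preordering $T$. The basic question about the moment problem on $S$ is whether every linear functional on the polynomial ring that is non-negative on $T$ is the integral with respect to a measure on $S$. If so, $T$ is said to have the \emph{strong moment property}. This holds when $S$ is compact \cite{Schm91}. For non-compact $S$ there are two general theorems, one in each direction:
\begin{itemize}
\item If $h_1,\dots,h_k$ are polynomials that are bounded on $S$, then $T$ has the strong moment property if and only if this is true on each common level set of $h_1,\dots,h_k$. This is Schm\"udgen's fibre theorem \cite{Schm03}, see also \cite{Net08,Schm17}.
\item If $\dim S\ge2$ and $T$ is \emph{stable}, i.e.\ its elements have representations whose degrees are bounded in terms of their own degree, then $T$ does not have the strong moment property. This is due to Scheiderer \cite{Sch05}, after earlier results in \cite{KM02,PS01}.
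\end{itemize}
The first theorem lowers the dimension as long as there are non-constant bounded polynomials, and curves are well understood \cite{KM02,PS01,Pla10}. The second one typically applies when $S$ is so large at infinity that leading terms cannot cancel. Between the two lies a question that, to our knowledge, has remained open:
\begin{quote}
\emph{If $\dim S\ge2$ and $T$ has the strong moment property, must there be a non-constant bounded polynomial on $S$?}
\end{quote}
In dimension one the answer is no, as $S=\RR$ shows. In higher dimensions, all solvable cases that we know of come from bounded polynomials, and the same is true of the geometric criteria for uniqueness of the measure in \cite{PuS06}. The ring of bounded polynomials is studied in \cite{PlS12}. The closest earlier work is by Mondal and Netzer \cite{MN14}. They showed that the absence of bounded polynomials does not force the growth of a polynomial on $S$ to control its degree, and they pointed out that no existing method seems to decide the moment problem for some of their examples.

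We answer the question in the negative, already in the plane. In $\RR[x,v]$ set
\begin{equation}\label{eq:bpm}
 b\coloneqq 1+x^2,\qquad p\coloneqq x^3-x,\qquad m\coloneqq p\,\bigl(v^2+(xv-1)^2\bigr),
\end{equation}
and
\begin{equation}\label{eq:generators}
 g_1\coloneqq x+1,\qquad g_2\coloneqq x^2-x,\qquad g_3\coloneqq b-m,\qquad g_4\coloneqq 2m-b .
\end{equation}
For the set $S\subseteq\RR^2$ and the preordering $T$ defined by $g_1,\dots,g_4$, Proposition~\ref{prop:bounded} and the main Theorem~\ref{thm:main} show:
\begin{itemize}
\item $S$ is the closure of its non-empty interior, and every polynomial that is bounded on $S$ is constant.
\item Every linear functional on $\RR[x,v]$ that is non-negative on $T$ is the integral with respect to exactly one measure on $S$.
\end{itemize}
Examples in all higher dimensions follow. We do not treat the particular sets of \cite{MN14}.

Our strategy is the one by which Sch\"otz \cite{Schoetz} represents partially ordered rings by almost everywhere defined functions. A ring with too few bounded elements is localized at large positive denominators, and the archimedean Positivstellensatz is applied to the bounded fractions. To return to the original ring, the denominators have to be \emph{localizable}, i.e.\ they must cancel from inequalities. In \cite{Schoetz} this is an axiom, which for operator algebras is deduced from an assumption of essential selfadjointness. Related uses of denominators in moment problems are in \cite{PV99,Mar14}. The new step here is to prove the cancellation, up to closure, for every functional that is positive on $T$ and without any assumption on the growth of its moments.

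The polynomials \eqref{eq:generators} come from Serre's example of an affine line bundle over an elliptic curve that has only constant regular functions but is biholomorphic to $\CC^*\times\CC^*$, see \cite[Ch.~VI]{Har70}. After the substitution $y^2=p$, $u=yv$, the set $S$ becomes relatively compact in this surface. The two holomorphic coordinates will take over the role of the missing bounded polynomials. This picture is only motivation and is not used in the proofs.

Section~\ref{sec:prelim} collects the required background, and Section~\ref{sec:set} shows that $S$ carries no non-constant bounded polynomials. In Section~\ref{sec:completion} we attach a complete space to a positive functional. On this space we construct an entire family of multipliers in Section~\ref{sec:multipliers}, which yields the cancellation of denominators in Section~\ref{sec:denominators}. The main theorem is proven in Section~\ref{sec:main}, and its consequences are drawn in Section~\ref{sec:app}.

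\section{Preliminaries}\label{sec:prelim}

We write $\NN=\{1,2,\dots\}$ and $\NN_0=\NN\cup\{0\}$. Algebras are commutative and unital, and measures are positive Radon measures. A \emph{preordering} of a real algebra is a subset that contains all squares and is stable under sums and products.

Let $T$ be a preordering of the ring $\R$ of real polynomials in $n$ variables. We denote by $\Set(T)\subseteq\RR^n$ the closed set on which all elements of $T$ are non-negative. A linear functional $L\colon\R\to\RR$ is \emph{$T$-positive} if $L(T)\subseteq[0,\infty[$. In this case $\norm{f}_L\coloneqq L(f^2)^{1/2}$ is a seminorm, and $f\mapsto L(gf)$ is again $T$-positive for every $g\in T$. We use two classical theorems, for which \cite[Chs.~3 and 5]{Mar08} is a reference:
\begin{itemize}
\item \emph{Haviland's theorem} \cite{Hav36}. If $L$ is non-negative on all polynomials that are non-negative on a closed set $K\subseteq\RR^n$, then $L$ is the integral with respect to a measure on $K$.
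\item \emph{The archimedean Positivstellensatz} \cite{Kri64}. Let $Q$ be a preordering of a real algebra $\B$ such that for each $a\in\B$ there is $N\in\NN$ with $N\pm a\in Q$. If $\varphi(a)>0$ for all algebra morphisms $\varphi\colon\B\to\RR$ that are non-negative on $Q$, then $a\in Q$.
\end{itemize}

The next notion replaces the localizability of \cite{Schoetz}. Conditions of this type also appear in \cite{Mar14}.

\begin{definition}
An element $a\in\R$ is \emph{approximately invertible} for $T$ if $\inf_{\phi\in\R}\norm{1-a\phi}_L=0$ for every $T$-positive functional $L$.
\end{definition}

\begin{proposition}\label{prop:cancel}
Divisors and products of approximately invertible elements are approximately invertible. If $a$ is approximately invertible and $f\in\R$ satisfies $a^2f\in T$, then $L(f)\ge0$ for every $T$-positive functional $L$.
\end{proposition}
\begin{proof}
The claim about divisors is clear. Let $a,a'$ be approximately invertible, $L$ a $T$-positive functional and $\epsilon>0$. Choose $\phi$ with $\norm{1-a\phi}_L<\epsilon$. The functional $L(a^2\phi^2\,\cdot\,)$ is $T$-positive, so there is $\psi$ with $\norm{a\phi(1-a'\psi)}_L<\epsilon$. Then $\norm{1-aa'\phi\psi}_L<2\epsilon$.

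For the last claim choose $\phi_j\in\R$ such that $e_j\coloneqq1-a\phi_j$ satisfies $L\bigl((1+f^2)e_j^2\bigr)\to0$. Then
\[
 \abs{L(fe_j)}\le\norm f_L\norm{e_j}_L\to0\qquad\text{and}\qquad
 2\abs{L(fe_j^2)}\le L\bigl((1+f^2)e_j^2\bigr)\to0 .
\]
Hence $L(f)=\lim_jL\bigl(f(1-e_j)^2\bigr)=\lim_jL(a^2f\phi_j^2)\ge0$.
\end{proof}

We also need some facts on elliptic functions, see \cite[Ch.~XX]{WW27}. Let $\wp$ be the Weierstrass function with $\wp'^2=4\wp^3-4\wp$. Its period lattice is a square lattice $\Lambda=\omega\ZZ+\I\omega\ZZ$ with $\omega>0$. The associated function $\sigma$ is entire, its zeros are simple and are the points of $\Lambda$, and $\zeta=\sigma'/\sigma$ satisfies $\zeta'=-\wp$. The addition theorems read
\begin{align}
 \sigma(z+t)\,\sigma(z-t)&=\sigma(z)^2\sigma(t)^2\bigl(\wp(t)-\wp(z)\bigr),\label{eq:addsigma}\\
 \zeta(z+t)&=\zeta(z)+\zeta(t)+\frac12\,\frac{\wp'(z)-\wp'(t)}{\wp(z)-\wp(t)} .\label{eq:addzeta}
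\end{align}
Put $\Gamma\coloneqq\{\pm\omega,\pm\I\omega\}$. By Legendre's relation and $\zeta(\I t)=-\I\zeta(t)$, the quasi-period of $\zeta$ at $\gamma\in\Gamma$ is $\pi\bar\gamma/\omega^2$. Therefore
\begin{equation}\label{eq:quasi}
 \sigma(t+\gamma)=e_\gamma(t)\,\sigma(t),\qquad e_\gamma(t)\coloneqq-\exp\bigl(\pi\bar\gamma t/\omega^2+\pi/2\bigr),\qquad\gamma\in\Gamma .
\end{equation}
Finally, let $K_0\coloneqq[-1,0]\cup[1,\infty[$ be the set where $p\ge0$. For $t\notin\Lambda$ one has $\wp(t)\in K_0$ exactly if $\wp(t)$ and $\wp'(t)$ are both real, which means $t-\bar t\in\Lambda$. So
\begin{equation}\label{eq:reallocus}
 \wp(t)\in K_0\quad\Longleftrightarrow\quad\IM t\in\tfrac{\omega}{2}\ZZ .
\end{equation}

\section{A set without bounded polynomials}\label{sec:set}

From now on $b,p,m$ and $g_1,\dots,g_4$ are as in \eqref{eq:bpm} and \eqref{eq:generators}, and $S\subseteq\RR^2$ is the set where $g_1,\dots,g_4\ge0$. We will use the identities
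\begin{equation}\label{eq:identities}
 p=g_1g_2,\qquad b\,\bigl(v^2+(xv-1)^2\bigr)=1+(bv-x)^2,\qquad b^2-4p=(x^2-2x-1)^2 .
\end{equation}

\begin{proposition}\label{prop:bounded}
The set $S$ is unbounded and is the closure of its interior. Every $f\in\RR[x,v]$ that is bounded on $S$ is constant.
\end{proposition}
\begin{proof}
The inequality $g_4\ge0$ forces $p>0$, and $p>0$ implies $g_1,g_2>0$. So by \eqref{eq:identities},
\[
 S=\bigl\{(x,v)\;\big|\;p>0\text{ and }\tfrac12-p/b^2\le p\,(v-x/b)^2\le1-p/b^2\bigr\},
\]
and $p/b^2\le\frac14$. Over each $x$ with $p(x)>0$ the set $S$ thus consists of two non-degenerate intervals whose endpoints depend continuously on $x$. This gives the first claim. It also shows that $S$ contains all points with $\frac12\le p\,(v-x/b)^2\le\frac34$.

Let $f\ne0$ be bounded on $S$ and of degree $d$ in $v$. Write
\[
 f=\sum_{j=0}^df_j\,v^j=\sum_{j=0}^dc_j\,(v-x/b)^j\qquad\text{with }f_j\in\RR[x],\ c_j\in\RR[x,1/b] .
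\]
For $p(x)>0$ the polynomials $\tau\mapsto\sum_jc_j(x)\,p(x)^{-j/2}\tau^j$ are bounded on $[\sqrt{1/2},\sqrt{3/4}]$, uniformly in $x$. So their coefficients are bounded too, i.e.\ there is $C$ such that
\begin{equation}\label{eq:coefficients}
 \abs{c_j(x)}\le C\,p(x)^{j/2}\qquad\text{whenever }p(x)>0 .
\end{equation}
In particular $c_j$ vanishes to order at least $\lceil j/2\rceil$ at $-1$, $0$ and $1$. The polynomial $c_d=f_d$ is therefore divisible by $p^{\lceil d/2\rceil}$, and its degree is at most $3d/2$. Hence $d$ is even and $f_d=c\,p^{d/2}$ with $c\in\RR\setminus\{0\}$.

Suppose that $d\ge2$. Then $c_{d-1}=f_{d-1}+dc\,p^{d/2}x/b$ vanishes to order at least $d/2$ at the three zeros of $p$, so $f_{d-1}=g\,p^{d/2}$ for some $g\in\RR[x]$. Now \eqref{eq:coefficients} gives $\abs{g+dc\,x/b}\le Cp^{-1/2}$ for $x>1$. Letting $x\to\infty$ yields first $g=0$ and then $c=0$, a contradiction. So $d=0$ and $f=c$.
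\end{proof}

\section{The completion attached to a positive functional}\label{sec:completion}

We work on a double cover. Let $\A\coloneqq\CC[x,y,u]/(y^2-p)$, with the antilinear involution $a\mapsto a^*$ that fixes $x$, $y$ and $u$. Setting
\begin{equation}\label{eq:param}
 x=\wp(z),\qquad y=-\tfrac12\wp'(z)
\end{equation}
embeds $\A$ in the algebra of holomorphic functions of $(z,u)\in(\CC\setminus\Lambda)\times\CC$.

\begin{definition}
A linear functional $\lambda\colon\A\to\CC$ is \emph{admissible} if $\lambda(g\,a^*a)\ge0$ for all $a\in\A$ and all
$g\in\{\,1,\ x+1,\ x^2-x,\ b-u^2-(xu-y)^2\,\}$.
\end{definition}

Fix an admissible $\lambda$. It defines a positive semidefinite hermitian form $\langle\phi,\psi\rangle\coloneqq\lambda(\phi^*\psi)$ on $\A$, with seminorm $\norm{\,\cdot\,}$. For $k\in\NN_0$ put
\[
 \abs\phi_k\coloneqq\norm{(x-\I)^k\phi} .
\]
As $\norm{(x\pm\I)\phi}^2=\norm\phi^2+\norm{x\phi}^2$, these seminorms increase with $k$.

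\begin{lemma}\label{lem:gap}
For every compact set $K\subseteq\CC\setminus K_0$ there is $\kappa>0$ such that $\norm{(x-c)\phi}\ge\kappa\abs\phi_1$ for all $c\in K$ and $\phi\in\A$.
\end{lemma}
\begin{proof}
Since $\norm{(x-c')\phi}\ge\norm{(x-c)\phi}-\abs{c-c'}\abs\phi_1$, it suffices to treat a single $c\notin K_0$. Define a real polynomial $q$ by
\[
 q\coloneqq\begin{cases}
 (x-c)(x-\bar c)&\text{if }c\notin\RR,\\
 (x-c)^2-2\abs{1+c}(x+1)=(x+1)^2+(1+c)^2&\text{if }c<-1,\\
 (x-c)^2-c(1-c)(x^2-x)&\text{if }0<c<1 .
 \end{cases}
\]
In each case $q$ has degree two, a positive leading coefficient and no real zero. So $q-\kappa^2b$ is a sum of squares for small $\kappa>0$. By admissibility, $\norm{(x-c)\phi}^2\ge\lambda(q\,\phi^*\phi)\ge\kappa^2\abs\phi_1^2$.
\end{proof}

For $a\in\A$ let $N_k(a)\in[0,\infty]$ be the infimum of all $C\ge0$ such that $\norm{a\phi}\le C\abs\phi_k$ for all $\phi\in\A$. One may think of $N_k(a)$ as the norm of the fraction $a/(x-\I)^k$. The function $N_k$ is subadditive and absolutely homogeneous, it decreases with $k$, and
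\begin{equation}\label{eq:N}
 \abs{a\phi}_j\le N_k(a)\,\abs\phi_{j+k},\qquad N_{k+l}(aa')\le N_k(a)\,N_l(a')
\end{equation}
whenever the values on the right are finite. Admissibility gives
\begin{equation}\label{eq:N1}
 N_1(1)\le1,\qquad N_1(x)\le1,\qquad N_1(u)\le1,\qquad N_1(xu-y)\le1 .
\end{equation}
These elements generate $\A$, so for each $a\in\A$ the value $N_k(a)$ is finite for large $k$.

Let $\Dom$ be the Hausdorff completion of $\A$ with respect to all seminorms $\abs{\,\cdot\,}_k$. By \eqref{eq:N}, $\A$ acts on the Fr\'echet space $\Dom$ by continuous operators. The form $\langle\,\cdot\,,\cdot\,\rangle$ and all estimates above extend to $\Dom$ by continuity.

\begin{definition}
The \emph{radius} $\rho(f)$ of a formal power series $f=\sum_na_nt^n\in\A[[t]]$ is the supremum of all $r\ge0$ for which there is $k\in\NN_0$ with $\sum_nN_k(a_n)\,r^n<\infty$. We call $f$ \emph{entire} if $\rho(f)=\infty$.
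\end{definition}

Note that $k$ may depend on $r$. By \eqref{eq:N}, the series of radius at least $R$ form an algebra. This algebra is stable under differentiation and contains all scalar series that converge for $\abs t<R$.

An entire series $f$ defines continuous operators $f(t)\phi\coloneqq\sum_nt^na_n\phi$ on $\Dom$, and $f(t)\phi$ depends holomorphically on $t\in\CC$. All such operators commute with each other and with $\A$. The sums involved converge absolutely and can be rearranged. Hence a formal identity in $\A[[\alpha,\delta]]$ between sums of products of entire series, with arguments that are linear in $\alpha$ and $\delta$, holds for the corresponding operators at all $\alpha,\delta\in\CC$.

\section{An entire family of multipliers}\label{sec:multipliers}

We keep the admissible functional $\lambda$ fixed. The central object is
\begin{equation}\label{eq:xi}
 \xi(t)\coloneqq\E^{t(u-\zeta(z))}\,\frac{\sigma(z+t)}{\sigma(z)}
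 =\exp\Bigl(tu-\sum_{n\ge2}\wp^{(n-2)}(z)\,\frac{t^n}{n!}\Bigr),
\end{equation}
where the second expression is valid for small $t$. Up to normalization this is the classical function from Hermite's solution of the Lam\'e equation, see also \cite{Kr80}. All derivatives of $\wp$ are real polynomials in $\wp$ and $\wp'$. So by \eqref{eq:param}, the Taylor series of $\xi$ at $t=0$ is an element $\xi=1+ut+\frac12(u^2-x)t^2+\dots$ of $\A[[t]]$ with hermitian coefficients. Identities in $\A[[t]]$ can be verified by evaluating at the points $(z,u)$.

\begin{lemma}\label{lem:identities}
Set $\chi\coloneqq\xi\xi''-\xi'^2$ and
\[
 B(t)\coloneqq(xu-y)-\wp(t)\,u+\zeta(t)\bigl(x-\wp(t)\bigr)-\tfrac12\wp'(t) .
\]
At every point $(z,u)$ the following identities of meromorphic functions hold:
\begin{align}
 \xi(\alpha+\delta)\,\xi(\alpha-\delta)&=\sigma(\delta)^2\wp(\delta)\,\xi(\alpha)^2+\sigma(\delta)^2\chi(\alpha),\label{eq:F}\\
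 \bigl(x-\wp(t)\bigr)\,\xi'(t)&=B(t)\,\xi(t).\label{eq:ODE}
\end{align}
\end{lemma}
\begin{proof}
We have $\xi'(t)/\xi(t)=u+\zeta(z+t)-\zeta(z)$, so \eqref{eq:ODE} follows from \eqref{eq:addzeta}. Differentiating once more gives $\chi(\alpha)=-\wp(z+\alpha)\,\xi(\alpha)^2$. By \eqref{eq:addsigma}, the left side of \eqref{eq:F} equals $\xi(\alpha)^2\sigma(\delta)^2\bigl(\wp(\delta)-\wp(z+\alpha)\bigr)$.
\end{proof}

The scalar coefficients $\sigma^2\wp$ and $\sigma^2$ in \eqref{eq:F} are entire, and those in \eqref{eq:ODE} become entire after multiplication by $\sigma(t)^3$. The case $\alpha=0$ of \eqref{eq:F} reads
\begin{equation}\label{eq:factor}
 \xi(\delta)\,\xi(-\delta)=\sigma(\delta)^2\bigl(\wp(\delta)-x\bigr).
\end{equation}

The next proof first obtains a positive radius by the method of majorants, in the spirit of Nelson's analytic vectors \cite{Nel59}. It then enlarges the radius by a duplication formula, as in the classical continuation of functions with an addition theorem.

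\begin{proposition}\label{prop:entire}
The series $\xi$ is entire.
\end{proposition}
\begin{proof}
Put $X(t)\coloneqq\xi(t/2)^2$ and $Y(t)\coloneqq\chi(t/2)$. For $P\in\CC$, equation \eqref{eq:F} with $\alpha=t/2$ and $\delta=t/2-P$ shows that
\begin{equation}\label{eq:eta}
 \eta^P(t)\coloneqq\xi(t-P)\,\xi(P)=(\sigma^2\wp)(t/2-P)\,X(t)+\sigma^2(t/2-P)\,Y(t).
\end{equation}
So the Taylor series of $\eta^P$ at $t=0$ lies in $\A[[t]]$, and $\eta^0=\xi$.

Choose $P$ with $\wp(P)=\I$ or $\wp(P)=-\I$. Expand $\eta^P(t)=\sum_n\eta_nt^n$, $\wp(t-P)=\sum_nc_nt^n$ and $B(t-P)=\sum_nB_nt^n$. Then $c_0=\pm\I$, and comparing coefficients in \eqref{eq:ODE} gives
\[
 (n+1)(x-c_0)\,\eta_{n+1}=\sum_{j=1}^{n}(n+1-j)\,c_j\,\eta_{n+1-j}+\sum_{j=0}^nB_j\,\eta_{n-j} .
\]
The function $B(t-P)$ is a linear combination of $1$, $x$, $u$ and $xu-y$ whose coefficients are holomorphic near $t=0$. So by \eqref{eq:N1} there is $M\ge1$ with $\abs{c_{j+1}}+N_1(B_j)\le M^{j+1}$ for all $j\in\NN_0$. We multiply the recursion by $\phi\in\A$, divide by $n+1$ and take the seminorm $\norm{\,\cdot\,}$. Since $\norm{(x-c_0)\psi}=\abs\psi_1$ for all $\psi$, we obtain
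\[
 \abs{\eta_{n+1}\phi}_1\le\sum_{j=0}^nM^{j+1}\abs{\eta_{n-j}\phi}_1 .
\]
By induction, $\abs{\eta_n\phi}_1\le(2M)^n\abs{\eta_0\phi}_1$. By \eqref{eq:factor}, $\abs{\eta_0\phi}_1=\abs{\sigma(P)}^2\abs\phi_2$. Thus $N_2(\eta_n)\le\abs{\sigma(P)}^2(2M)^n$, and $\rho(\eta^P)>0$.

Now take $P,Q$ with $\wp(P)=\I$ and $\wp(Q)=-\I$. The equations \eqref{eq:eta} for $P$ and for $Q$ form a linear system for $X$ and $Y$. Its coefficients are entire scalar functions, and its determinant at $t=0$ is $2\I\,\sigma(P)^2\sigma(Q)^2\ne0$. Hence $X$ and $Y$ have positive radius.

Equation \eqref{eq:eta} for $\eta^0=\xi$ gives $\rho(\xi)\ge\min\{\rho(X),\rho(Y)\}$, so $\rho(\xi)>0$. On the other hand, $\rho(X)$ and $\rho(Y)$ are at least $2\rho(\xi)$ by the definition of $X$ and $Y$. It follows that $\rho(\xi)=\infty$.
\end{proof}

We can therefore regard $\xi(t)$, $t\in\CC$, as commuting continuous operators on $\Dom$. They satisfy \eqref{eq:F}, and for $t,\delta\notin\Lambda$ also \eqref{eq:ODE} and \eqref{eq:factor}. As the coefficients of $\xi$ are hermitian,
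\begin{equation}\label{eq:adjoint}
 \langle\xi(t)\phi,\psi\rangle=\langle\phi,\xi(\bar t)\psi\rangle\qquad\text{for all }\phi,\psi\in\Dom .
\end{equation}
The values of $\xi$ at the periods are the substitutes for bounded polynomials:

\begin{proposition}\label{prop:V}
For $\gamma\in\Gamma$ set $V_\gamma\coloneqq-\E^{-\pi/2}\xi(\gamma)$. Then
\begin{equation}\label{eq:Vquasi}
 \xi(t+\gamma)=e_\gamma(t)\,V_\gamma\,\xi(t)\quad\text{for all }t\in\CC,\qquad V_\gamma V_{-\gamma}=1,
\end{equation}
and there is $C$ such that $\norm{V_\gamma\phi}\le C\norm\phi$ for all $\phi\in\Dom$.
\end{proposition}
\begin{proof}
By \eqref{eq:quasi}, the right side of \eqref{eq:F} is multiplied by $e_\gamma(\delta)^2$ when $\delta$ is replaced by $\delta+\gamma$. For $\alpha=(t+\gamma)/2$ and $\delta=(t-\gamma)/2$ this says
\[
 \xi(t+\gamma)\,\xi(0)=e_\gamma(\delta)^2\,\xi(t)\,\xi(\gamma).
\]
Here $\xi(0)=1$ and $e_\gamma(\delta)^2=-\E^{-\pi/2}e_\gamma(t)$, which proves the first identity in \eqref{eq:Vquasi}. The second one is its special case $t=-\gamma$. Together with \eqref{eq:adjoint} it shows that $V_{\pm\I\omega}$ preserve $\norm{\,\cdot\,}$.

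It remains to bound $V\coloneqq V_\gamma$ for $\gamma=\pm\omega$. Let $t_0\coloneqq\I\omega/4$. By \eqref{eq:reallocus}, $\wp$ maps the segment from $t_0$ to $t_0+\gamma$ to a compact subset of $\CC\setminus K_0$. For $t$ on this segment and $\phi\in\Dom$, Lemma~\ref{lem:gap} and \eqref{eq:ODE} give
\[
 \kappa\,\abs{\xi'(t)\phi}_1\le\norm{(x-\wp(t))\,\xi'(t)\phi}=\norm{B(t)\,\xi(t)\phi}\le N_1\bigl(B(t)\bigr)\,\abs{\xi(t)\phi}_1 ,
\]
and $N_1(B(t))$ is bounded on the segment by \eqref{eq:N1}. Gronwall's inequality and \eqref{eq:Vquasi} therefore yield a constant $C$ such that
\[
 \abs{V\xi(t_0)\phi}_1\le C\,\abs{\xi(t_0)\phi}_1\qquad\text{for all }\phi\in\Dom .
\]
We apply this to the elements $V^j\xi(-t_0)\phi$, $j\in\NN_0$, and use \eqref{eq:factor}. With $c\coloneqq\wp(t_0)$ the result is
\[
 \kappa\,\norm{V^n\phi}\le\abs{(x-c)V^n\phi}_1\le C^n\abs{(x-c)\phi}_1\qquad\text{for all }n\in\NN .
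\]
By \eqref{eq:adjoint}, $V$ is symmetric, so $\norm{V^n\phi}^2\le\norm\phi\,\norm{V^{2n}\phi}$. Consequently $\norm{V\phi}^{n}\le\norm\phi^{n-1}\norm{V^n\phi}$ whenever $n$ is a power of $2$. Taking $n$-th roots and letting $n\to\infty$ gives $\norm{V\phi}\le C\norm\phi$.
\end{proof}

\section{Removing the denominators}\label{sec:denominators}

A non-zero theta function of order one has exactly one zero modulo $\Lambda$, and its multipliers determine where this zero lies. The next proof is a vector-valued version of this fact.

\begin{proposition}\label{prop:dense}
Let $\lambda$ be admissible and let $P\in\CC$ satisfy $\IM P\notin\frac\omega2\ZZ$. Then $\xi(P)\Dom$ is dense in $\Dom$.
\end{proposition}
\begin{proof}
Fix $k\in\NN_0$ and let $\Hilb_k$ be the Hilbert space obtained as the Hausdorff completion of $\Dom$ with respect to $\abs{\,\cdot\,}_k$. We denote elements of $\Dom$ and their images in $\Hilb_k$ by the same symbols. As the seminorms increase with $k$, it suffices to show that $\xi(P)\Dom$ is dense in every $\Hilb_k$.

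The $V_\gamma$ commute with $(x-\I)^k$. So by Proposition~\ref{prop:V} and \eqref{eq:adjoint} they induce commuting bounded invertible operators on $\Hilb_k$ with $V_\gamma^*=V_{\bar\gamma}$. In particular $V_{\I\omega}$ is unitary and $V_\omega$ is selfadjoint. By functional calculus,
\[
 V_\omega=J\,\E^H\qquad\text{with}\qquad J\coloneqq\operatorname{sgn}V_\omega,\quad H\coloneqq\log\abs{V_\omega} .
\]
The operators $J$ and $H$ are bounded and selfadjoint, they commute with each other and with $V_{\I\omega}$, and $J^2=1$.

Let $\Pi$ be the orthogonal projection of $\Hilb_k$ onto the orthogonal complement of $\xi(P)\Dom$. The subspace $\xi(P)\Dom$ is invariant under all $V_\gamma$ and hence under their adjoints, so $\Pi$ commutes with all $V_\gamma$. Let $\phi\in\Dom$. The entire function $t\mapsto\Pi\xi(t)\phi$ vanishes at $P$, and by \eqref{eq:Vquasi} it vanishes on all of $P+\Lambda$. Therefore
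\[
 \nu(t)\coloneqq\frac{\Pi\,\xi(t)\phi}{\sigma(t-P)}
\]
is an entire function with values in $\Hilb_k$. By \eqref{eq:quasi} and \eqref{eq:Vquasi} it satisfies
\[
 \nu(t+\gamma)=\exp\bigl(\pi\bar\gamma P/\omega^2\bigr)\,V_\gamma\,\nu(t)\qquad\text{for }\gamma\in\Gamma .
\]
For the entire function $\tilde\nu(t)\coloneqq\exp\bigl(-tH/\omega-t\pi\bar P/\omega^2\bigr)\,\nu(t)$ this becomes
\begin{align*}
 \tilde\nu(t+\omega)&=\E^{2\pi\I\IM P/\omega}\,J\,\tilde\nu(t),\\
 \tilde\nu(t+\I\omega)&=\E^{-2\pi\I\RE P/\omega}\,\E^{-\I H}\,V_{\I\omega}\,\tilde\nu(t).
\end{align*}
Both factors on the right are unitary. So the norm of $\tilde\nu$ is doubly periodic, and $\tilde\nu$ is constant by Liouville's theorem. Applying the first equation twice gives $\tilde\nu=\E^{4\pi\I\IM P/\omega}\tilde\nu$. By the assumption on $P$ this forces $\tilde\nu=0$. In particular $\Pi\phi=\Pi\xi(0)\phi=0$. As $\phi\in\Dom$ was arbitrary, $\Pi=0$.
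\end{proof}

We now return to polynomial rings. Our denominator is
\begin{equation}\label{eq:s}
 s\coloneqq(1+x^2)\bigl(1+(bv-x)^2\bigr)\in\RR[x,v] .
\end{equation}
By \eqref{eq:identities} it satisfies $ps=b^2m$.

\begin{theorem}\label{thm:denominators}
Let $\ell\in\NN_0$ and let $T$ be a preordering of $\R=\RR[x,v,w_1,\dots,w_\ell]$ that contains $g_1$, $g_2$ and $g_3$. Then $b$ is approximately invertible for $T$. If $T$ also contains $g_4$, then $s$ is approximately invertible for $T$.
\end{theorem}
\begin{proof}
Let $L$ be $T$-positive and extend it $\CC$-linearly to $\R_\CC\coloneqq\R\otimes\CC$. The substitution $u\mapsto yv$ defines a morphism $\A\to\R_\CC[y]/(y^2-p)$ that respects the involutions. Write the image of $a\in\A$ as $a_0+ya_1$ with $a_0,a_1\in\R_\CC$, and set $\lambda(a)\coloneqq L(a_0)$.

The four elements in the definition of admissibility are mapped to $1$, $g_1$, $g_2$ and $g_3$. If $g$ is one of them and $\tilde g$ is its image, then
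\begin{equation}\label{eq:lambda}
 \lambda(g\,a^*a)=L(\tilde g\,\bar a_0a_0)+L(\tilde g\,p\,\bar a_1a_1).
\end{equation}
Both terms are non-negative because $\tilde g\in T$ and $p=g_1g_2\in T$. So $\lambda$ is admissible.

Choose $P,Q$ with $\wp(P)=\I$ and $\wp(Q)=-\I$. By \eqref{eq:factor}, multiplication by $b$ on $\Dom$ is a non-zero multiple of $\xi(P)\xi(-P)\xi(Q)\xi(-Q)$. Each of these four continuous operators has dense range by \eqref{eq:reallocus} and Proposition~\ref{prop:dense}. Hence $b\Dom$ is dense in $\Dom$, and so is $b\A$. Given $\epsilon>0$, we thus find $a\in\A$ with $\norm{1-ba}<\epsilon$. If $\phi\in\R$ is the real part of $a_0$, then \eqref{eq:lambda}, applied to $g=1$ and to $1-ba$, gives $\norm{1-b\phi}_L\le\norm{1-ba}<\epsilon$. So $b$ is approximately invertible.

Now assume that also $g_4\in T$. Then $b^2-4(b-m)^2=g_4\,(b+2g_3)\in T$, so $\norm{(b-m)\phi}_L\le\frac12\norm{b\phi}_L$ for all $\phi\in\R$. By iteration, $\norm{(b-m)^j\phi}_L\le2^{-j}\norm{b^j\phi}_L$ for all $j\in\NN$. By Proposition~\ref{prop:cancel} there are $\phi_j\in\R$ with $\norm{1-b^j\phi_j}_L\le2^{-j}$. It follows that
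\[
 \norm[\big]{1-\bigl(b^j-(b-m)^j\bigr)\phi_j}_L\le2^{-j}+2^{-j}\bigl(\norm1_L+1\bigr)\longrightarrow0 .
\]
As $m$ divides $b^j-(b-m)^j$, this shows that $m$ is approximately invertible. By Proposition~\ref{prop:cancel} the same holds for $b^2m$ and for its divisor $s$.
\end{proof}

\section{Representation by measures}\label{sec:main}

The last ingredient is a Positivstellensatz with denominator $s$. We obtain it from the bounded elements of the localization, following the proof of the positivity theorem for the extended Gelfand transformation in \cite[Sec.~5]{Schoetz}.

\begin{proposition}\label{prop:localization}
Let $T$ be a preordering of $\R=\RR[x,v,w_1,\dots,w_\ell]$ that contains $h-\sum_jw_j^2$ for some $h\in\RR[x,v]$, and let $f\in\R$. Then $f/s^k$ is bounded on $\Set(T)$ for all large $k$. If $f\ge0$ on $\Set(T)$, then there is $k\in\NN$ such that for every $\epsilon>0$ one has $s^{2N}(f+\epsilon s^k)\in T$ for some $N\in\NN_0$.
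\end{proposition}
\begin{proof}
The set $T_s\coloneqq\{g/s^{2N}\mid g\in T,\ N\in\NN_0\}$ is a preordering of $\R[1/s]$. Let $\B$ consist of all $a\in\R[1/s]$ such that $C\pm a\in T_s$ for some $C\in\NN$. This is a subalgebra, and its elements are bounded on $\Set(T)$. Moreover, $a\in\B$ whenever $a'-a^2\in T_s$ for some $a'\in\B$, because $1+a'\pm2a=(1\pm a)^2+(a'-a^2)$.

For $e=x$ and for $e=bv-x$, the element $1+e^2$ is invertible in $\R[1/s]$, and
\[
 1-\frac1{(1+e^2)^2}-\frac{e^2}{(1+e^2)^2}=\frac{e^2(1+e^2)}{(1+e^2)^2}\in T_s .
\]
So $1/(1+e^2)$ and $e/(1+e^2)$ lie in $\B$. It follows that $1/b$, $1/s$, $x/s$ and $(bv-x)/s$ lie in $\B$, and hence so does $v/s$. For large $k$ we therefore have $h/s^{2k}\in\B$, and then $w_j/s^k\in\B$ by the assumption on $T$. Thus $f/s^k\in\B$ for every $f\in\R$ and all sufficiently large $k$. This proves the first claim.

Let $f\ge0$ on $\Set(T)$ and choose $k\in\NN$ with $f/s^{k-1}\in\B$. Consider an algebra morphism $\varphi\colon\B\to\RR$ that is non-negative on $T_s\cap\B$. Then $\varphi(1/s)\ge0$. If $\varphi(1/s)=0$, then $\varphi(f/s^k)=\varphi(1/s)\,\varphi(f/s^{k-1})=0$. If $\varphi(1/s)>0$, then
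\[
 g\longmapsto\varphi(1/s)^{-j}\,\varphi(g/s^j)\qquad\text{with $j$ so large that }g/s^j\in\B
\]
is a well-defined algebra morphism $\R\to\RR$ that is non-negative on $T$. So it is the evaluation at a point of $\Set(T)$, and $\varphi(f/s^k)\ge0$ in this case too.

The archimedean Positivstellensatz for the preordering $T_s\cap\B$ of $\B$ now gives $f/s^k+\epsilon\in T_s$ for every $\epsilon>0$. As $s\in T$, clearing denominators finishes the proof.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\ell\in\NN_0$ and let $T$ be a preordering of $\R=\RR[x,v,w_1,\dots,w_\ell]$ that contains $g_1,\dots,g_4$ and $h-\sum_jw_j^2$ for some $h\in\RR[x,v]$. For every $T$-positive functional $L$ there is exactly one measure $\mu$ on $\Set(T)$ such that all $f\in\R$ are integrable and $L(f)=\int f\,\mathrm d\mu$.
\end{theorem}
\begin{proof}
All powers of $s$ are approximately invertible by Theorem~\ref{thm:denominators} and Proposition~\ref{prop:cancel}. Let $f\ge0$ on $\Set(T)$. Propositions~\ref{prop:localization} and \ref{prop:cancel} show that there is $k$ with $L(f+\epsilon s^k)\ge0$ for all $\epsilon>0$. Hence $L(f)\ge0$, and Haviland's theorem provides a representing measure on $\Set(T)$.

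For uniqueness let $\mu$ be any such measure, let $g\in\R$ and $k\in\NN_0$. Choose $\phi_j\in\R$ with $\norm{1-s^k\phi_j}_L\to0$. Then $s^k\phi_j\to1$ in $L^2(\mu)$. Also $g/s^k\in L^2(\mu)$ because $s\ge1$, so
\[
 \int\frac g{s^k}\,\mathrm d\mu=\lim_{j\to\infty}\int g\,\phi_j\,\mathrm d\mu=\lim_{j\to\infty}L(g\phi_j).
\]
Thus $L$ determines the integrals of all elements of $\R[1/s]$. By Proposition~\ref{prop:localization}, for large $k$ the continuous injective map
\[
 \Phi\coloneqq\bigl(1/s,\ x/s^k,\ v/s^k,\ w_1/s^k,\dots,w_\ell/s^k\bigr)\colon\Set(T)\to\RR^{\ell+3}
\]
has bounded image. The image measure $\Phi_*\mu$ has compact support and its moments are determined by $L$. By the Weierstrass approximation theorem, $L$ determines $\Phi_*\mu$. Finally, $\mu(K)=\Phi_*\mu\bigl(\Phi(K)\bigr)$ for all compact $K\subseteq\Set(T)$, so $L$ determines $\mu$.
\end{proof}

\begin{remark}
The constant term in $xv-1$ is essential. If $xv-1$ is replaced by $xv$ in \eqref{eq:bpm}, then $S$ turns into the set where $\frac12\le pv^2\le1$, on which $pv^2$ is bounded. The level sets of $pv^2$ are smooth curves of genus one, each with four points at infinity, and these points are all real. By the obstruction of Powers and Scheiderer \cite{PS01}, no finitely generated preordering that describes a set containing all real points of such a curve has the strong moment property. So it is the set with bounded polynomials whose moment problem is not solvable.
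\end{remark}

\section{Applications}\label{sec:app}

\subsection{Sets with interior points}

We can now answer the question from the introduction in every dimension.

\begin{theorem}\label{thm:interior}
For $n\ge2$ let $T_n$ be the preordering of $\RR[x,v,w_1,\dots,w_{n-2}]$ generated by $g_1,\dots,g_4$ and $b-\sum_jw_j^2$. Then $\Set(T_n)\subseteq\RR^n$ is unbounded and is the closure of its interior, and every polynomial that is bounded on it is constant. Nevertheless $T_n$ has the strong moment property, and any two measures on $\Set(T_n)$ with the same finite moments are equal.
\end{theorem}
\begin{proof}
The last sentence is Theorem~\ref{thm:main}. The set $\Set(T_n)$ is the bundle of closed balls of radius $\sqrt b$ over $S$. So it is unbounded and is the closure of its interior by Proposition~\ref{prop:bounded}.

Let $f=\sum_ef_e\,w^e$ with $f_e\in\RR[x,v]$ be bounded on $\Set(T_n)$. The polynomials $w\mapsto f(x,v,\sqrt b\,w)$ are bounded on the unit ball, uniformly in $(x,v)\in S$. So their coefficients $f_e\,b^{\abs e/2}$ are bounded on $S$. As $b\ge1$, each $f_e$ is constant by Proposition~\ref{prop:bounded}. As $b$ is unbounded on $S$, $f_e=0$ for $e\ne0$.
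\end{proof}

\subsection{Real algebraic surfaces}

The same phenomenon occurs for the ordinary cone of sums of squares on an algebraic set.

\begin{theorem}
Let $\mathcal I$ be the ideal of $\RR[x,v,w_1,\dots,w_4]$ generated by the four polynomials $w_j^2-g_j$, and let $W\subseteq\RR^6$ be its real zero set. Then $W$ is a non-compact algebraic set of dimension two on which every bounded polynomial function is constant. Every linear functional that vanishes on $\mathcal I$ and is non-negative on squares is the integral with respect to exactly one measure on $W$.
\end{theorem}
\begin{proof}
Let $T$ be the sum of $\mathcal I$ and the cone of sums of squares. This preordering contains $g_1,\dots,g_4$ and $\sum_jg_j-\sum_jw_j^2$, and $\Set(T)=W$. So Theorem~\ref{thm:main} applies.

The projection $W\to S$ is surjective with finite fibres, so $W$ is non-compact and two-dimensional. Every polynomial function on $W$ has the form $\sum_{e\in\{0,1\}^4}f_e\,w^e$ with $f_e\in\RR[x,v]$. If it is bounded, then so is each summand, because $W$ is invariant under sign changes of the $w_j$. Hence $f_e^2\prod_jg_j^{e_j}$ is bounded on $S$, and constant by Proposition~\ref{prop:bounded}. This forces $f_e=0$ for $e\ne0$, and $f_0$ is constant.
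\end{proof}

\subsection{Degree bounds}

By Scheiderer's theorem \cite{Sch05} recalled in the introduction, the strong moment property excludes stability in dimension at least two. Together with Theorem~\ref{thm:interior} this shows that the absence of bounded polynomials does not imply degree bounds:

\begin{corollary}
For every $n\ge2$ the finitely generated preordering $T_n$ is not stable, although $\Set(T_n)$ is the closure of its interior and all bounded polynomials on it are constant.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{Har70} R.~Hartshorne, \emph{Ample Subvarieties of Algebraic Varieties}, Lecture Notes in Math.\ 156, Springer, 1970.

\bibitem{Hav36} E.~K.~Haviland, On the momentum problem for distribution functions in more than one dimension II, \emph{Amer.\ J.\ Math.} 58 (1936), 164--168.

\bibitem{Kr80} I.~M.~Krichever, Elliptic solutions of the Kadomtsev--Petviashvili equation and integrable systems of particles, \emph{Funct.\ Anal.\ Appl.} 14 (1980), 282--290.

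\bibitem{Kri64} J.-L.~Krivine, Anneaux pr\'eordonn\'es, \emph{J.\ Analyse Math.} 12 (1964), 307--326.

\bibitem{KM02} S.~Kuhlmann and M.~Marshall, Positivity, sums of squares and the multi-dimensional moment problem, \emph{Trans.\ Amer.\ Math.\ Soc.} 354 (2002), 4285--4301.

\bibitem{Mar08} M.~Marshall, \emph{Positive Polynomials and Sums of Squares}, Math.\ Surveys Monogr.\ 146, Amer.\ Math.\ Soc., 2008.

\bibitem{Mar14} M.~Marshall, Application of localization to the multivariate moment problem, \emph{Math.\ Scand.} 115 (2014), 269--286.

\bibitem{MN14} P.~Mondal and T.~Netzer, How fast do polynomials grow on semialgebraic sets?, \emph{J.\ Algebra} 413 (2014), 320--344.

\bibitem{Nel59} E.~Nelson, Analytic vectors, \emph{Ann.\ of Math.} 70 (1959), 572--615.

\bibitem{Net08} T.~Netzer, An elementary proof of Schm\"udgen's theorem on the moment problem of closed semi-algebraic sets, \emph{Proc.\ Amer.\ Math.\ Soc.} 136 (2008), 529--537.

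\bibitem{Pla10} D.~Plaumann, Sums of squares on reducible real curves, \emph{Math.\ Z.} 265 (2010), 777--797.

\bibitem{PlS12} D.~Plaumann and C.~Scheiderer, The ring of bounded polynomials on a semi-algebraic set, \emph{Trans.\ Amer.\ Math.\ Soc.} 364 (2012), 4663--4682.

\bibitem{PS01} V.~Powers and C.~Scheiderer, The moment problem for non-compact semialgebraic sets, \emph{Adv.\ Geom.} 1 (2001), 71--88.

\bibitem{PuS06} M.~Putinar and C.~Scheiderer, Multivariate moment problems: geometry and indeterminateness, \emph{Ann.\ Sc.\ Norm.\ Super.\ Pisa Cl.\ Sci.} (5) 5 (2006), 137--157.

\bibitem{PV99} M.~Putinar and F.-H.~Vasilescu, Solving moment problems by dimensional extension, \emph{Ann.\ of Math.} 149 (1999), 1087--1107.

\bibitem{Sch05} C.~Scheiderer, Non-existence of degree bounds for weighted sums of squares representations, \emph{J.\ Complexity} 21 (2005), 823--844.

\bibitem{Schm91} K.~Schm\"udgen, The $K$-moment problem for compact semi-algebraic sets, \emph{Math.\ Ann.} 289 (1991), 203--206.

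\bibitem{Schm03} K.~Schm\"udgen, On the moment problem of closed semi-algebraic sets, \emph{J.\ Reine Angew.\ Math.} 558 (2003), 225--234.

\bibitem{Schm17} K.~Schm\"udgen, \emph{The Moment Problem}, Grad.\ Texts in Math.\ 277, Springer, 2017.

\bibitem{Schoetz} M.~Sch\"otz, Rings of almost everywhere defined functions, arXiv preprint, June 2024.

\bibitem{WW27} E.~T.~Whittaker and G.~N.~Watson, \emph{A Course of Modern Analysis}, 4th ed., Cambridge Univ.\ Press, 1927.

\end{thebibliography}

\end{document}
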